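# A short proof of the Heusener–Porti equations for the $\mathrm{SL}_2$-character scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heusener and Porti gave explicit trace equations for the possibly non-reduced scheme of $\mathrm{SL}_2$-characters of a finitely generated group. Their proof rests on the identification of the character ring with the skein algebra, and through it on the first and second fundamental theorems of matrix invariant theory. We give a short proof that uses none of these. The only result we quote is complete reducibility for $\mathrm{SL}_2$. The main step is an Euler-type identity for equivariant polynomial maps of $2\times2$ matrices.

## 1. The theorem

Let $K$ be an algebraically closed field of characteristic zero, $M=M_2(K)$ and $G=\mathrm{SL}_2(K)$. We identify scalars with scalar matrices. The adjugate of a $2\times 2$ matrix $Y$ is $\bar Y=\operatorname{tr}Y-Y$. It satisfies $Y\bar Y=\det Y$ and $\overline{YZ}=\bar Z\,\bar Y$.

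Let $P$ be the ring of polynomial functions of $X=(X_1,\dots,X_n)\in M^n$. Then $M_2(P)$ is the ring of polynomial maps $M^n\to M$. The group $G$ acts on $M_2(P)$, and on its subring $P$, by
$$(g\cdot F)(X)=g\,F(g^{-1}Xg)\,g^{-1}.$$
This action respects products, traces and degrees. A fixed element of $M_2(P)$ is called a *covariant*.

Let $\mathbb F_n$ be the free group on $\gamma_1,\dots,\gamma_n$. For a reduced word $w$, let $w(X)$ be the covariant obtained by replacing $\gamma_i$ by $X_i$ and $\gamma_i^{-1}$ by $\bar X_i$. Put
$$A(\mathbb F_n)=P/(\det X_1-1,\dots,\det X_n-1).$$
Then $w\mapsto w(X)$ induces a homomorphism $\mathbb F_n\to \mathrm{SL}_2(A(\mathbb F_n))$. Let $t_w\in A(\mathbb F_n)$ be the class of $\operatorname{tr}w(X)$.

Consider a presentation
$$\Gamma=\langle \gamma_1,\dots,\gamma_n\mid u_l=v_l,\ l\in L\rangle ,$$
where $L$ may be infinite. The coordinate ring of the representation scheme is $A(\Gamma)=A(\mathbb F_n)/J$, where $J$ is the $G$-stable ideal generated by the entries of the covariants
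$$Z_l=v_l(X)-u_l(X).$$
Since $u_l(X)$ is invertible over $A(\mathbb F_n)$, the entries of the matrices $(u_l^{-1}v_l)(X)-1$ generate the same ideal. So this agrees with the definition in [HP]. The coordinate ring of the character scheme is $B(\Gamma)=A(\Gamma)^G$. No radicals are taken.

**Theorem** (Heusener–Porti [HP]). *Let*
$$\mathcal W=\{1\}\cup\{\gamma_i: 1\le i\le n\}\cup\{\gamma_j\gamma_k:1\le j<k\le n\}.$$
*The natural map $B(\mathbb F_n)\to B(\Gamma)$ induces an isomorphism*
$$B(\Gamma)\;\cong\; B(\mathbb F_n)\big/\big(t_{wv_l}-t_{wu_l}\ :\ w\in\mathcal W,\ l\in L\big).$$
*In particular, for $\Gamma=\langle\gamma_1,\dots,\gamma_n\mid r_l,\ l\in L\rangle$,*
$$B(\Gamma)\cong B(\mathbb F_n)\big/\big(t_{r_l}-2,\ \ t_{\gamma_ir_l}-t_{\gamma_i},\ \ t_{\gamma_j\gamma_kr_l}-t_{\gamma_j\gamma_k}\ :\ l\in L,\ 1\le i\le n,\ 1\le j<k\le n\big).$$

The second formula is Theorem 1 of [HP]. It is the case $u_l=1$, $v_l=r_l$ of the first, which is their Addendum.

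### Previous work

González-Acuña and Montesinos-Amilibia [GM] determined the ideal up to radical. Miura and Suzuki [MiS] gave scheme-theoretic equations for groups with three generators and two relators. The general theorem is due to Heusener and Porti. To my knowledge theirs is the only proof in the literature, and recent applications such as [De] rely on it.

That proof starts from the theorem of Brumfiel–Hilden [BH] and Przytycki–Sikora [PS] that $B(\Gamma)$ is the skein algebra of $\Gamma$. This is the step that controls nilpotent elements. It can also be deduced from a theorem of Procesi [P2], as explained by Marché [Ma]. Both routes depend on the first and second fundamental theorems for matrix invariants [P1]. Heusener and Porti then reduce the resulting infinite family of relations by trace identities, chiefly Vogt's twelve-term formula for $t_{abcd}$.

### What is new

The contribution of this note is the proof. Complete reducibility shows that every invariant element of $J$ has the form $\sum_l\operatorname{tr}(F_lZ_l)$ with covariant $F_l$. It is therefore enough to find module generators for the covariants, and no presentation of the invariant ring is needed. We find these generators by induction on the degree, using an explicit identity (Lemma 1) that expresses a covariant through its first derivatives.

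Some ingredients have known sources.

- Passing to covariants and taking traces is a device of Procesi [P1, P2], also used in [BH] and [MuS].
- The statement of Lemma 2 is classical. It follows from the first fundamental theorem together with the reduction of matrix words that [HP] cite as their motivation [Fo, Cor. 10.1.7]. Here it is proved from scratch.
- Lemma 1 is modelled on the splitting of the Dirac operator into a radial and an angular part, familiar from Clifford analysis [DSS].

### The one quoted result

Every finite-dimensional algebraic representation of $G$ is a direct sum of irreducible ones (Weyl; see [Mi, Ch. 22]). Hence a $G$-module $V$ that is a sum of such representations is semisimple, and every equivariant surjection from $V$ splits. We use the following consequence.

**(R)** *For such a module $V$, an equivariant linear surjection $V\to V'$ maps $V^G$ onto $(V')^G$.*

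Because the action preserves degrees, (R) applies to $P$ and $M_2(P)$, and to their direct sums and quotients.

## 2. Covariants

The rule $\bar Y\bar Z=\overline{ZY}$ can be written as
$$\bar Y\bar Z=\operatorname{tr}(YZ)-ZY. \tag{1}$$

Let $(e_a)$ and $(e^a)$ be dual bases of $M$ for the bilinear form $\operatorname{tr}(YZ)$. The tensor $\sum_a e_a\otimes e^a$ does not depend on their choice. One choice is given by the matrix units $e_a=E_{pq}$, $e^a=E_{qp}$. Writing $[Y,Z]=YZ-ZY$, we have for all $Y\in M$
$$\sum_a \operatorname{tr}(Ye_a)\,e^a=Y,\qquad
\sum_a [Y,e_a]\otimes e^a=\sum_a e_a\otimes[e^a,Y],\qquad
\sum_a e_aYe^a=\operatorname{tr}Y. \tag{2}$$
These identities are immediate on matrix units. For example, when $Y=E_{rs}$ both sides of the middle one equal $\sum_q(E_{rq}\otimes E_{qs}-E_{qs}\otimes E_{rq})$.

**Lemma 1.** *Let $F$ be a homogeneous covariant of degree $m$. There are homogeneous covariants $F_i,F_i'$ of degree $m-1$ (zero if $m=0$) such that*
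$$(m+2)\,F=\operatorname{tr}F+\sum_{i=1}^n\big(X_iF_i+\bar X_iF_i'\big). \tag{3}$$

*Proof.* At a point $X\in M^n$, let $T_i\colon M\to M$ be the derivative of $F$ in its $i$-th argument:
$$T_i(Y)=\frac{d}{ds}\Big|_{s=0}F(X_1,\dots,X_i+sY,\dots,X_n).$$
Then
$$\sum_i T_i(X_i)=mF,\qquad\qquad \sum_i T_i([Y,X_i])=[Y,F]\quad (Y\in M). \tag{4}$$
The first equation is Euler's identity. For the second, note that $F(gXg^{-1})=gF(X)g^{-1}$ for every invertible $g$, since $g$ is a scalar multiple of an element of $G$. Put $g=1+sY$ and differentiate at $s=0$.

Define
$$F_i=\sum_a e_a\,T_i(e^a),\qquad F_i'=\sum_a \bar e_a\,T_i(e^a).$$
As functions of $X$, these are homogeneous polynomial maps of degree $m-1$. Conjugating both $X$ and $Y$ by $g$ conjugates $T_i(Y)$ by $g$. So evaluating $F_i$ and $F_i'$ at $gXg^{-1}$ with the dual bases $(ge_ag^{-1})$ and $(ge^ag^{-1})$ shows that they are covariants.

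By (1), we have $X_ie_a+\bar X_i\bar e_a=\operatorname{tr}(X_ie_a)+[X_i,e_a]$. Since $T_i$ is linear, the first two identities in (2) give
$$X_iF_i+\bar X_iF_i'
=\sum_a\big(\operatorname{tr}(X_ie_a)+[X_i,e_a]\big)\,T_i(e^a)
=T_i(X_i)+\sum_a e_a\,T_i([e^a,X_i]).$$
Sum over $i$, use (4), and apply the last identity in (2) with $Y=1$ and $Y=F$:
$$\sum_i\big(X_iF_i+\bar X_iF_i'\big)=mF+\sum_a e_a[e^a,F]=mF+2F-\operatorname{tr}F. \qquad\square$$

**Lemma 2.** *Every covariant lies in the $P^G$-module $N$ spanned by $1$, the $X_i$, and the $X_jX_k$ with $j<k$.*

*Proof.* Let $U,V,W\in\{X_1,\dots,X_n\}$, not necessarily distinct. Expanding the bars in (1) shows that $UV+VU$ is a $P^G$-linear combination of $1$, $U$ and $V$. Hence $N$ contains all products of two of the $X_i$, including squares.

It follows that, modulo $N$, a product of three of the $X_i$ changes sign when two adjacent factors are exchanged. Three exchanges give $UVW\equiv-WVU$. On the other hand, expanding the bars gives
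$$UVW=\operatorname{tr}(UVW)-\bar W\,\bar V\,\bar U\equiv WVU \pmod N .$$
Adding the two congruences, we get $UVW\in N$. Thus $X_iN\subset N$, and so also $\bar X_iN\subset N$.

Every covariant is a sum of homogeneous covariants. A homogeneous covariant $F$ lies in $N$ by (3) and induction on its degree, because $\operatorname{tr}F\in P^G$ and $m+2\neq0$ in $K$. $\square$

## 3. Proof of the theorem

By (R), the map $B(\mathbb F_n)\to B(\Gamma)$ is surjective. Its kernel is $J\cap B(\mathbb F_n)=J^G$.

Consider the $P$-linear map
$$\Phi\colon\bigoplus_{l\in L}M_2(P)\longrightarrow A(\mathbb F_n),\qquad (F_l)_{l\in L}\longmapsto\text{the class of }\sum_l\operatorname{tr}(F_lZ_l).$$
Its image is $J$, because $\operatorname{tr}(E_{qp}Z_l)$ is the $(p,q)$ entry of $Z_l$. It is equivariant, because each $Z_l$ is a covariant. By (R), $J^G$ therefore consists exactly of the classes of the finite sums $\sum_l\operatorname{tr}(F_lZ_l)$ in which every $F_l$ is a covariant.

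By Lemma 2, the covariants are the $P^G$-linear combinations of the $w(X)$ with $w\in\mathcal W$. Since $P^G$ maps into $B(\mathbb F_n)$, the ideal $J^G$ of $B(\mathbb F_n)$ is generated by the classes of the elements $\operatorname{tr}\big(w(X)Z_l\big)$. These classes are
$$t_{wv_l}-t_{wu_l}\qquad(w\in\mathcal W,\ l\in L). \qquad\blacksquare$$

## 4. Comparison with the earlier proof

Complete reducibility is already used in the theory behind the skein theorem, so the present proof has no additional prerequisite. The other ingredients compare as follows.

| Ingredient of the earlier proof | In the present proof |
|---|---|
| First fundamental theorem, proved by polarization and Schur–Weyl duality | Replaced by Lemma 1 |
| Second fundamental theorem, describing all trace identities | Not needed |
| Isomorphism of $B(\Gamma)$ with the skein algebra | Not needed |
| Comparison of the skein algebras of $\mathbb F_n$ and $\Gamma$, and reduction from the normal closure to the relators | Replaced by the map $\Phi$ |
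| Vogt's identity and the elimination of inverses | Replaced by the two congruences in Lemma 2 |
| A further argument for relations $u_l=v_l$ | Not needed |

We have not even assumed that $B(\Gamma)$ is generated by trace functions. That fact also follows from Lemma 1. Let $S$ denote the sum over $i$ in (3). Taking traces in (3) gives $m\operatorname{tr}F=\operatorname{tr}S$, so for $m>0$
$$(m+2)F=S+\tfrac1m\,(S+\bar S).$$
By induction, every covariant is a $K$-linear combination of products of the $X_i$ and $\bar X_i$. An invariant $f\in P^G$ equals $\frac12\operatorname{tr}(f\cdot 1)$, and $P^G\to B(\Gamma)$ is surjective by (R). Hence the images of the $t_w$, $w\in\mathbb F_n$, span $B(\Gamma)$ over $K$.
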